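\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks[1]

\newcommand{\bsk}{{\boldsymbol{k}}}
\newcommand{\bl}{{\boldsymbol{\ell}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\acs}{\mathfrak{a}_\mathbb{C}^*}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\G}{\varGamma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
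\DeclareMathOperator*{\Res}{Res}

\title[The hypergeometric Fourier transform of type $BC$]{The hypergeometric Fourier transform of type $BC$ on the full range of multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the inversion formula, the Paley-Wiener theorem and the Plancherel theorem for the hypergeometric Fourier transform of type $BC$ for all real multiplicities with locally integrable weight. The new case is that of a negative multiplicity on the medium roots, where we determine the Plancherel measure with all its constants.
\end{abstract}

\maketitle

\section*{Introduction}

The hypergeometric functions of Heckman and Opdam \cite{HO87,HS} interpolate the zonal spherical functions of non-compact Riemannian symmetric spaces, with the root multiplicities as continuous parameters. For non-negative multiplicities, Opdam \cite{Op95} inverted the associated Fourier transform and showed that its spectrum is purely continuous. In \cite{Op99} he treated reduced root systems with all multiplicities negative, using the residue calculus developed in \cite{HO97} for Yang's system of particles. There the Plancherel measure lives on finitely many residual subspaces, and its density on each of them is given up to a rational constant, which is not computed in general. Type $BC$ is set aside in \cite{Op99} because of its more delicate combinatorics.

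A root system of type $BC_r$ $(r\ge2)$ carries three multiplicities $\bsk_s,\bsk_m,\bsk_\ell$. For real values the transform is defined when its weight function is locally integrable, that is, when
\begin{equation}\label{eq:K1}
\bsk_s+\bsk_\ell>-\tfrac12+\max\{0,-(r-1)\bsk_m\},\qquad \bsk_m>-\tfrac1r .
\end{equation}
The rank one problem was solved by Flensted-Jensen \cite{FJ}, and the cases coming from one-dimensional $K$-types by Shimeno \cite{Sh94}. Honda, Oda and Shimeno \cite{HOS} proved a contour integral form of the inversion formula under \eqref{eq:K1}. They obtained the spectral decomposition under the additional hypothesis $\bsk_m\ge0$, and left the case $\bsk_m<0$ open.

In this paper we settle that case, so that the spectral decomposition is now explicit on the whole range \eqref{eq:K1}. No genericity is assumed. Two features appear that are absent when $\bsk_m\ge0$. First, the continuous coordinates of the spectral parameter group into strings of arbitrary length. Second, the last block of discrete coordinates may take the shape of a Young diagram whose hooks satisfy an interlacing condition. We give product formulas for all the densities, classify the square integrable hypergeometric functions, and compute their norms. The results include the reduced systems $B_r$ and $C_r$, also with multiplicities of mixed sign.

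We start from the formula with purely continuous spectrum and continue it analytically, first in $\bsk_m$ and then in one further parameter. Several ingredients have earlier sources. The splitting of the density into a rational factor and a harmless factor is that of \cite{Op99}. The indexing of residual points of type $B$ by partitions, and the cuspidal points in the range of \cite{Op99}, go back to \cite[\S4]{HO97}. Strings and Schur's Pfaffian occur in work on the delta Bose gas on a half-line: Borodin, Bufetov and Corwin \cite{BBC} conjectured a string expansion for that model, and De Nardis, Krajenbrink, Le Doussal and Thiery \cite{DKLT} described its boundary bound states by the Bethe ansatz. Continuation in the multiplicities is also used by Cherednik and Hicks \cite{CH} for inner products of double affine Hecke algebras. Our proofs take from these works only the ideas just named. The results we do use are those of \cite{HOS} listed in Proposition~\ref{prop:HOS}.

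Section~\ref{sect:ft} fixes the notation. In Section~\ref{sect:data} we define the discrete data \eqref{eq:adm} and their weights \eqref{eq:dX}. In Section~\ref{sect:strings} we define the densities \eqref{eq:M} and locate their poles. Section~\ref{sect:cont} carries out the analytic continuation. Section~\ref{sect:inv} contains the inversion formula (Theorem~\ref{thm:main}), the Paley-Wiener theorem (Theorem~\ref{thm:pw}), the Plancherel theorem (Theorem~\ref{thm:pl}) and the description of the square integrable hypergeometric functions (Corollary~\ref{cor:L2}).

\section{Hypergeometric Fourier transform}\label{sect:ft}

We use the normalizations of \cite{HOS}, and $\NN=\{0,1,2,\dots\}$. Each sign $\pm$ in the argument of $\G$, or of the functions $\varDelta$ and $h$ below, stands for the product over both choices. For example, $\G(1\pm x\pm y)$ has four factors.

Let $\fa$ be a Euclidean space of dimension $r\ge2$, and let $\beta_1,\dots,\beta_r$ be orthogonal vectors of length $2$ in $\fa^*$. The positive roots are $\beta_p$, $\beta_p\pm\beta_q$ $(q<p)$ and $2\beta_p$, with multiplicities $\bsk_s$, $\bsk_m$ and $\bsk_\ell$ respectively. Let $\fa_+$ be the positive chamber. We write $\lambda=\frac12\sum\lambda_p\beta_p\in\acs$ as $(\lambda_1,\dots,\lambda_r)$, so that the Weyl group $W$ acts by signed permutations. Put
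\[
\delta_\bsk=\prod_{\alpha>0}|e^{\alpha/2}-e^{-\alpha/2}|^{2\bsk_\alpha},\qquad \rho(\bsk)=\frac12\sum_{\alpha>0}\bsk_\alpha\alpha .
\]
Let $\K\simeq\RR^3$ be the space of real multiplicity functions, and let $\K_1\subset\K$ be the open set defined by \eqref{eq:K1}. The $\cc$-function is $\cc(\lambda,\bsk)=\tilde\cc(\lambda,\bsk)/\tilde\cc(\rho(\bsk),\bsk)$, where
\[
\tilde\cc(\lambda,\bsk)=\prod_{q<p}\frac{\G(\frac12(\lambda_p\pm\lambda_q))}{\G(\frac12(\lambda_p\pm\lambda_q)+\bsk_m)}
\prod_{p}\frac{2^{1-\bsk_s-\lambda_p}\sqrt\pi\,\G(\lambda_p)}{\G(\frac12(\lambda_p+\bsk_s+1))\G(\frac12(\lambda_p+\bsk_s+2\bsk_\ell))}.
\]
The function
\[
\tilde\cc(\rho(\bsk),\bsk)=\prod_{j=1}^r\frac{\G(\bsk_s+\bsk_\ell+(j-1)\bsk_m)\,\G(\bsk_m)}{\G(2(\bsk_s+\bsk_\ell+(j-1)\bsk_m))\,\G(j\bsk_m)}
\]
is analytic and has no zeros on $\K_1$.

Let $F(\lambda,\bsk;x)$ be the Heckman-Opdam hypergeometric function and $\varPhi(\lambda,\bsk;x)$ the Harish-Chandra series. The function $F$ is $W$-invariant in $\lambda$ and in $x$, and $\overline{F(\lambda,\bsk;x)}=F(\bar\lambda,\bsk;x)$ for $\bsk\in\K_1$. Let $\PW$ be the space of Euclidean Fourier transforms of functions in $C_0^\infty(\fa)$. For $\bsk\in\K_1+\I\K$, $f\in C_0^\infty(\fa)^W$ and $\phi\in\PW^W$ put
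\begin{align*}
\F_\bsk f(\lambda)&=\int_{\fa_+}f(x)F(\lambda,\bsk;x)\delta_\bsk(x)\,dx,\\
\J_\bsk\phi(x)&=\int_{\eta+\I\fa^*}\phi(\lambda)\varPhi(\lambda,\bsk;x)\cc(-\lambda,\bsk)^{-1}[d\lambda]\qquad(x\in\fa_+).
\end{align*}
Here $\eta$ lies far enough inside the negative chamber. The symbol $[d\lambda]$ means $\prod_p d\lambda_p/(2\pi\I)$, and is used in the same way for other variables.

\begin{prop}[\cite{HOS}]\label{prop:HOS}
Let $f\in C_0^\infty(\fa)^W$ and $\phi\in\PW^W$.
\begin{enumerate}
\item $\F_\bsk f$ belongs to $\PW^W$ and is holomorphic in $\bsk\in\K_1+\I\K$. Its Paley-Wiener estimates are locally uniform in $\bsk$.
\item $\J_\bsk\phi$ is a smooth function on $\fa_+$ with bounded support. It is holomorphic in $\bsk$ and locally bounded in $(\bsk,x)$. Moreover $\J_\bsk\F_\bsk f=f$ on $\fa_+$.
\item If $\bsk_m>0$, $\bsk_s+1>0$ and $\bsk_s+2\bsk_\ell>0$, then
\[
\J_\bsk\phi(x)=\frac1{|W|}\int_{\I\fa^*}\phi(\lambda)F(\lambda,\bsk;x)|\cc(\lambda,\bsk)|^{-2}[d\lambda].
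\]
\item For $\bsk\in\K_1$, each $x$-derivative of $F(\lambda,\bsk;x)$ has polynomial growth in $\lambda$, uniformly for bounded $x$ and bounded $\re\lambda$.
\item Let $\bsk\in\K_1$ and $\bsk'=(\bsk_s,\bsk_m+1,\bsk_\ell+1)$. Then $\J_{\bsk'}\phi$ is the image of $\J_\bsk\phi$ under a linear differential operator on $\fa_+$, and $\F_{\bsk'}$ maps $C_0^\infty(\fa)^W$ onto $\PW^W$.
\end{enumerate}
\end{prop}

Statements (1)--(4) and the first half of (5) are in \cite[\S2]{HOS}; see in particular Proposition~2.1, Theorem~2.5, Proposition~2.6, Lemma~2.7 and Theorem~2.9 there. The second half of (5) is \cite[Theorem~5.5]{HOS}, which applies because $\bsk'_m>0$.

We introduce affine coordinates $(\theta,t,s)$ on $\K$ by
\[
\theta=-\bsk_m,\qquad \{-2t,\,2s\}=\{\bsk_s+1,\ \bsk_s+2\bsk_\ell\}.
\]
There are two ways to do this. Given $\bsk\in\K_1$ with $\bsk_m<0$, we fix one for which $s\ge-t$ at $\bsk$. Then $\bsk$ lies in the set
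\[
\mathcal P=\{0<r\theta<1,\quad s-t>(r-1)\theta,\quad 2s>(r-1)\theta\}\subset\K_1 .
\]
Put
\begin{equation}\label{eq:Delta}
h(x)=\frac{\G(1-\theta\pm x)}{\G(1\pm x)},\qquad
\varDelta(x)=\frac{\G(-\theta\pm x)}{\G(\pm x)}=\frac{x^2}{x^2-\theta^2}\,h(x).
\end{equation}
In the variable $z=\lambda/2$ we have
\begin{equation}\label{eq:omega}
\frac{[d\lambda]}{\cc(\lambda,\bsk)\cc(-\lambda,\bsk)}=C_\bsk\,\omega(z)[dz],\qquad
C_\bsk=\Bigl(\frac{2^{2\bsk_s-1}}{\pi}\Bigr)^{r}\tilde\cc(\rho(\bsk),\bsk)^2,
\end{equation}
where
\[
\omega(z)=\prod_p\frac{\G(s\pm z_p)\G(-t\pm z_p)}{\G(\pm2z_p)}\prod_{p<q}\varDelta(z_p\pm z_q).
\]
In $\omega$, and in all the densities below, the exponential factors in Stirling's formula cancel. Hence, away from their poles, they have polynomial growth on vertical strips, locally uniformly in $\bsk$ (cf.\ \cite[Lemma~1.2]{HOS}). We use this without further mention.

\section{Discrete spectral data}\label{sect:data}

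In this section and the next, $\bsk\in\mathcal P$. The \emph{string} of length $\ell\ge1$ and center $u\in\mathbb C$ is
\[
S(\ell,u)=\bigl(u-\tfrac{\ell-1}2\theta,\ u-\tfrac{\ell-3}2\theta,\ \dots,\ u+\tfrac{\ell-1}2\theta\bigr).
\]
Its \emph{ends} are $v=\frac12\ell\theta+u$ and $w=\frac12\ell\theta-u$. Two telescoping identities will be used repeatedly. If $S(\ell,u)=(z_1,\dots,z_\ell)$ and $f$ is any meromorphic function, then
\begin{equation}\label{eq:T1}
\prod_pf(2z_p)\prod_{p<q}\frac{f(z_p+z_q)}{f(z_p+z_q-\theta)}=\prod_{j=0}^{\ell-1}f(2u+j\theta).
\end{equation}
If the strings $S,S'$ have ends $v,w$ and $v',w'$, then
\begin{equation}\label{eq:T2}
\prod_{z\in S,\,z'\in S'}\frac{(z-z')^2}{(z-z')^2-\theta^2}=\frac{(v-v')(w-w')}{(v+w')(w+v')}.
\end{equation}
Replacing $S'$ by $-S'$ interchanges $v'$ and $w'$.

A \emph{chain} is a sequence $\xi=(\xi_1,\dots,\xi_i)$, $0\le i\le r$, of the form
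\[
\xi_j=t+(j-1)\theta-n_j,\qquad n_j\in\NN,\quad n_1\le\dots\le n_i .
\]
We call $n_j$ the \emph{level} of $\xi_j$. A chain is specified by its levels, and the $\xi_j$ are regarded as functions of $\bsk$.

A \emph{datum} is either the empty chain $\emptyset$ or a triple $X=(\xi,N,Y)$ of the following kind. Here $\xi$ is a chain of length $i$, the number $N\in\NN$ exceeds all levels of $\xi$, and $Y$ is a non-empty Young diagram such that $|X|:=i+|Y|\le r$. We call $N$ the level of $X$. Let $a_1<\dots<a_\kappa$ and $b_1<\dots<b_\kappa$ be the arm and leg lengths of the diagonal hooks of $Y$. Put
\[
m=t+i\theta-N,\qquad \tau=2m/\theta .
\]
The $j$-th hook is identified with the string $(m+c\theta)_{-b_j\le c\le a_j}$, whose ends are
\[
v_j=m+(a_j+\tfrac12)\theta,\qquad w_j=-m+(b_j+\tfrac12)\theta .
\]
The entries of the hooks are said to have level $N$. Together with the $\xi_j$ they are the \emph{coordinates} of $X$. We also write $X$ and $Y$ for the lists of coordinates. If $Y$ is a single row, then $X$ is a chain. Every non-empty chain arises in this way exactly once, so we regard chains as data.

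We call $X$ \emph{admissible} if $X=\emptyset$, or if, with $a_0=-1$,
\begin{equation}\label{eq:adm}
b_j-a_j<\tau\ \text{ for all }j,\qquad \tau<b_j-a_{j-1}\ \text{ for all $j$ with }b_j>0 .
\end{equation}
Equivalently,
\begin{equation}\label{eq:interlace}
w_1<v_1<w_2<v_2<\dots<w_\kappa<v_\kappa,\quad\text{and}\quad b_1=0\ \text{ or }\ \tau<b_1+1 .
\end{equation}
We call $X$ \emph{weakly admissible} if \eqref{eq:adm} holds with $\le$ in place of $<$.

\begin{lem}\label{lem:bounds}
Let $X=(\xi,N,Y)$ be weakly admissible. Put $a=a_\kappa$, $b=b_\kappa$ and $R=t-N+(r-1)\theta$.
\begin{enumerate}
\item The chain $\xi$ is admissible.
\item The entries $\zeta$ of the $j$-th hook satisfy $|\zeta|\le v_j-\frac12\theta\le m+a\theta\le R$.
\item If $b_j>0$, then $\tau\le b_j+1$. In particular $\tau\le b+1$ unless $Y$ is a row.
\item The numbers $v_j,w_j$ are positive, except possibly for $w_1$ when $b_1=0$. The sum of any two of them is positive.
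\end{enumerate}
\end{lem}
\begin{proof}
Statement (2) follows from $w_j\le v_j\le v_\kappa$ and $i+a\le r-1$, and (3) is part of \eqref{eq:adm}. The sum of the two smallest ends is $w_1+v_1=(a_1+b_1+1)\theta>0$. If $b_1>0$, then $w_1\ge\frac12b_1\theta$ by (3). This gives (4).

For (1), suppose the last level of $\xi$ has $j$ entries. The first of them is a number $m'\ge m+1-j\theta$. Since $2m\ge-a\theta$, we get $2m'+(j-1)\theta\ge2-(a+j+1)\theta>0$, which is \eqref{eq:adm} for $\xi$.
\end{proof}

By (2), only finitely many data are weakly admissible, locally uniformly in $\bsk$. By (1), applied repeatedly, a non-empty admissible datum can exist only if $2t+(r-1)\theta>0$.

For a chain $\xi$ and a number $N\in\NN$ exceeding its levels, put
\begin{align*}
E(z)&=\frac{\G(s\pm z)}{\G(1+t\pm z)}\prod_{j=1}^i\frac{(\xi_j^2-z^2)\,\G(\xi_j-\theta\pm z)}{\G(\xi_j+1+\theta\pm z)},\\
H(z_1,\dots,z_n)&=\prod_pE(z_p)\frac{\G(1\pm m\pm z_p)}{\G(1\pm2z_p)}\prod_{p<q}h(z_p\pm z_q).
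\end{align*}
The function $H$ is invariant under signed permutations. Put also
\[
P(x_1,\dots,x_n)=\prod_{p<q}\frac{x_p-x_q}{x_p+x_q},\qquad
g(Y)=\prod_{j=1}^\kappa\binom{2a_j+\tau}{a_j}\binom{2b_j-\tau}{b_j}.
\]
We define the \emph{weight} of a datum recursively, as a meromorphic function of $\bsk$, by $d_\emptyset=1$ and
\begin{equation}\label{eq:dX}
d_X=d_\xi\;\theta^{|Y|}\,g(Y)\,P(v_\kappa,w_\kappa,\dots,v_1,w_1)\,H(Y).
\end{equation}

\begin{prop}\label{prop:pos}
The weight $d_X$ is regular at every $\bsk\in\mathcal P$ where $X$ is weakly admissible. At such a point it is positive if $X$ is admissible, and zero otherwise.
\end{prop}
\begin{proof}
By induction and Lemma~\ref{lem:bounds}(1), $d_\xi$ is regular and positive. By Lemma~\ref{lem:bounds}(4), the factor $P$ is regular and non-negative. It vanishes exactly when two ends coincide. Since $-a_j\le\tau$, and $\tau\le b_j+1$ when $b_j>0$, the factor $g(Y)$ is non-negative. It vanishes exactly when $b_1>0$ and $\tau=b_1+1$. By \eqref{eq:interlace}, it remains to show that $H(Y)$ is regular and positive.

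The numbers $s$, $1+t$ and $\xi_j-\theta$ all exceed $R$, the last because $\xi_j\ge t-N+1$ and $r\theta<1$. Hence
\begin{equation}\label{eq:E}
\text{$E$ is holomorphic on $|\re z|\le R$ and positive on $[-R,R]$.}
\end{equation}
This takes care of the factors $E(\zeta)$, $\zeta\in Y$.

For $\zeta,\zeta'\in Y$ we have $|\zeta-\zeta'|\le(r-1)\theta<1-\theta$. So $\G(1\pm(m-\zeta))$ and $h(\zeta-\zeta')$ are regular and positive. If $\zeta,\zeta'$ lie in hooks $j<j'$, then
\[
|\zeta+\zeta'|\le v_j+v_{j'}-\theta\le w_{j'}+v_{j'}-\theta\le(r-1)\theta,
\]
so the same holds for $h(\zeta+\zeta')$.

The remaining factors of $H(Y)$ each involve a single hook. By \eqref{eq:T1}, those of the $j$-th hook multiply to
\[
\prod_{c=-b_j}^{a_j}\frac{\G(1+2m+c\theta)}{\G(1+2m+(c+a_j)\theta)}\cdot\frac{\G(1-2m-c\theta)}{\G(1-2m-(c-b_j)\theta)}.
\]
The arguments in the first quotient are at least $1-a_j\theta>0$. The second quotient is $1$ if $b_j=0$. Otherwise its arguments are at least $1-(a_j+b_j+1)\theta>0$, by Lemma~\ref{lem:bounds}(3).
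\end{proof}

\begin{lem}\label{lem:inj}
An admissible datum is determined by the absolute values of its coordinates, counted with multiplicity.
\end{lem}
\begin{proof}
Let $X=(\xi,N,Y)$ and $X'$ have the same absolute values, and let $X'$ have level $N'\ge N$. By Lemma~\ref{lem:bounds}, a coordinate of level $n$ has absolute value less than $t-n+1$. If $n<N$, it is also at least $t-n$. So $X$ and $X'$ have the same coordinates of level less than $N$.

Suppose $N'>N$. The largest remaining absolute value is $m+a\theta\ge t-N$, where $a=a_\kappa$. Hence the coordinates of $X'$ of level $N$ form the row $(m,\dots,m+a\theta)$. Since $|X|=|X'|$, the diagram $Y$ is not a row, and so $2m\le(b_\kappa+1)\theta$. The next occupied level of $X'$ carries a diagram with corner $m''\le m+(a+1)\theta-1$ and longest arm $a''\le r-a-2$. Then
\[
2m''+a''\theta\le(a+b_\kappa+1+r)\theta-2<0,
\]
which contradicts admissibility. Thus $N'=N$.

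Finally, the absolute values determine the rational function
\[
\prod_{\zeta\in Y}\frac{(x+\theta/2)^2-\zeta^2}{(x-\theta/2)^2-\zeta^2}=\prod_j\frac{(x+v_j)(x+w_j)}{(x-v_j)(x-w_j)}.
\]
By Lemma~\ref{lem:bounds}(4), its poles are exactly the non-zero ends. The number of ends is even, so the set of ends is determined. Then \eqref{eq:interlace} determines $Y$.
\end{proof}

\section{Densities along strings}\label{sect:strings}

Put
\[
\gamma_\ell=\prod_{q=2}^{\ell}\frac{\G(-q\theta)}{\G(-\theta)\,\G((q-1)\theta)}\qquad(1\le\ell\le r).
\]
These numbers are positive. For a datum $X$ define
\begin{equation}\label{eq:M1}
M_{X,\ell}(u)=\gamma_\ell\prod_{j=0}^{\ell-1}\frac1{\G(j\theta\pm2u)}
\prod_{z\in S(\ell,u)}\Bigl(\G(s\pm z)\G(-t\pm z)\prod_{\zeta\in X}\varDelta(z\pm\zeta)\Bigr).
\end{equation}
Let $\bl=(\ell_1,\dots,\ell_n)$ be a sequence of positive integers with sum $|\bl|=r-|X|$, where $n=0$ is allowed. For $\bu=(u_1,\dots,u_n)$ let $S_j=S(\ell_j,u_j)$, with ends $v'_j,w'_j$. Put
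\begin{equation}\label{eq:M}
M_{X,\bl}(\bu)=\prod_{j}M_{X,\ell_j}(u_j)\prod_{j<j'}\ \prod_{z\in S_j,\,z'\in S_{j'}}\varDelta(z\pm z').
\end{equation}
This function is even in each $u_j$. For imaginary $u_j$ the string $-S_j$ is the complex conjugate of $S_j$ up to order, so the Gamma factors pair off with their conjugates. Hence $M_{X,\bl}>0$ almost everywhere on $(\I\RR)^n$.

\begin{lem}\label{lem:fact}
Let $X=(\xi,N,Y)$, where we allow $Y$ to be empty and then read $X=\xi$. As meromorphic functions of $(\bsk,\bu)$,
\begin{multline}\label{eq:fact}
d_XM_{X,\bl}(\bu)=d_\xi\,\theta^{r-i}g(Y)\,P(v_\kappa,w_\kappa,\dots,v_1,w_1,v'_1,w'_1,\dots,v'_n,w'_n)\\
\times H(Y,S_1,\dots,S_n)\prod_{j=1}^nq_{\ell_j}(u_j),
\end{multline}
where
\[
q_\ell(u)=\frac{\prod_{|p|<\ell}(2u+p\theta)}{\prod_{z\in S(\ell,u)}(z^2-m^2)} .
\]
\end{lem}
\begin{proof}
The reflection formula gives
\[
\varDelta(x)=\frac{x\,\G(x-\theta)}{\G(x+1+\theta)}\cdot\frac{\sin\pi x}{\sin\pi(x+\theta)},\qquad
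\G(-t-z)=\frac{-\pi}{\G(1+t+z)\sin\pi(t+z)} .
\]
Since $\xi_j\equiv t+(j-1)\theta$ modulo $\ZZ$, the sines in $\G(-t-z)\prod_j\varDelta(\xi_j+z)$ telescope to $(-1)^N/\sin\pi(m+z)$. Multiplying by the same expression at $-z$, we obtain
\begin{equation}\label{eq:T3}
\G(s\pm z)\G(-t\pm z)\prod_j\varDelta(z\pm\xi_j)=E(z)\frac{\G(1\pm m\pm z)}{m^2-z^2}.
\end{equation}
For a string $(z_1,\dots,z_\ell)$, telescoping gives $\prod_{p<q}h(z_p-z_q)=\ell\,\theta^{1-\ell}\gamma_\ell$. Combining this with \eqref{eq:T1} for $f(x)=1/\G(1+x)$, applied to the string and to its negative, we get
\begin{multline*}
\gamma_\ell\prod_{j=0}^{\ell-1}\frac1{\G(j\theta\pm2u)}\\
=(-\theta)^\ell\,\frac{v-w}{v+w}\prod_{|p|<\ell}(2u+p\theta)\prod_p\frac1{\G(1\pm2z_p)}\prod_{p<q}h(z_p\pm z_q).
\end{multline*}
Insert these two formulas in \eqref{eq:M1}. Then split the remaining factors $\varDelta$ by \eqref{eq:Delta} and apply \eqref{eq:T2}. The result is \eqref{eq:fact}.
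\end{proof}

By \eqref{eq:T2}, the factors of \eqref{eq:M} that join two strings are regular near $(\I\RR)^n$. Indeed, sums of ends have positive real part, and $|\re(z\pm z')|<1-\theta$. So only the factors \eqref{eq:M1} can be singular there.

\begin{lem}\label{lem:poles}
Let $X$ be weakly admissible at $\bsk_0\in\mathcal P$, and let $1\le\ell\le r-|X|$. For $\bsk$ near $\bsk_0$ and $|\re u|$ small, one of the following holds.
\begin{enumerate}
\item $M_{X,\ell}(u)$ is holomorphic in $(\bsk,u)$.
\item $M_{X,\ell}(u)$ is a holomorphic function times $u^2/(u^2-\epsilon^2)$, where $\epsilon$ is a real affine function of $\bsk$ vanishing at $\bsk_0$.
\end{enumerate}
If (1) fails, then $t-N'\in\frac12\theta\ZZ$ at $\bsk_0$ for some $N'\in\NN$. Here either $N'$ is the level of $X$, or $X$ is a chain and $N'$ exceeds all its levels.
\end{lem}
\begin{proof}
The factor $1/\G(\pm2u)$ in \eqref{eq:M1} is divisible by $u^2$. We write the singular part of $M_{X,\ell}$ as $Q(u)Q(-u)$, where $Q$ has only real poles. It then suffices to show that at most one factor of $Q$ is singular at $u=0$, with a simple pole. Let $S=S(\ell,u)$ have ends $v',w'$. For $\re u=0$ and $z\in S$ we have $|\re z|\le\frac12(\ell-1)\theta$.

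If $X=\emptyset$, then $\G(s\pm z)$ is regular and we take $Q(u)=\prod_{z\in S}\G(z-t)$. The arguments are distinct and differ by less than $1$, so the assertions follow.

Now let $X=(\xi,N,Y)$, and use the notation of Lemma~\ref{lem:bounds}. We have $i+a+b+1+\ell\le r$ and $2m\ge(b-a)\theta$. Hence $R\ge\ell\theta$, and $E(z)$ is regular by \eqref{eq:E}. By \eqref{eq:T3} and \eqref{eq:T2} we may take
\[
Q(u)=\prod_{z\in S}\Bigl(\frac{\G(1\pm(m-z))}{m-z}\prod_{\zeta\in Y}h(z-\zeta)\Bigr)\prod_j\frac{(v_j-v')(w_j-w')}{(v_j+w')(w_j+v')}.
\]
The entries of $Y$, one of which is $m$, lie between $-\frac12(a+b)\theta$ and $m+a\theta$. So $1+m-z$ and $1-\theta+\zeta-z$ have positive real part.

Suppose first that $\tau\le b+\ell+1$. Then $1-m+z$ and $1-\theta-\zeta+z$ have real part at least
\[
1-m-(a+1)\theta-\tfrac12(\ell-1)\theta\ge1-(a+\tfrac12b+\ell+1)\theta>0 .
\]
So all Gamma factors are regular. By Lemma~\ref{lem:bounds}(4), a pole at $u=0$ can come only from $z=m$ or from $w_1+v'=0$ with $b_1=0$. The first requires $\tau\in\ZZ$ and $|\tau|\le\ell-1$. The second requires $\tau=\ell+1$. Thus at most one occurs, and we may take $N'=N$.

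Suppose next that $\tau>b+\ell+1$. Then neither of these two poles occurs, and $Y$ is a row by Lemma~\ref{lem:bounds}(3). The remaining Gamma factors telescope:
\[
\G(1-m+z)\prod_{\zeta\in Y}\frac{\G(1-\theta-\zeta+z)}{\G(1-\zeta+z)}=\G(1-m-(a+1)\theta+z).
\]
We conclude as for $X=\emptyset$, with $N'>N$.
\end{proof}

For a $W$-invariant function $\psi$ on $\mathbb C^r$ we put
\begin{equation}\label{eq:I}
I_\bsk(\psi)=\sum_{X}d_X\sum_{n\ge0}\frac1{2^nn!}\sum_{\bl}\int_{(\I\RR)^n}\psi(X,S_1,\dots,S_n)\,M_{X,\bl}(\bu)\,[d\bu].
\end{equation}
Here $X$ runs over the admissible data, and $\bl$ over the sequences of $n$ positive integers with sum $r-|X|$. By a \emph{test family} we mean a function $\psi_\bsk(z)$ that is holomorphic on $(\K_1+\I\K)\times\mathbb C^r$ and $W$-invariant in $z$, and that decreases rapidly in $z$ for bounded $\re z$, locally uniformly in $\bsk$.

\begin{cor}\label{cor:cont}
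For a test family, $I_\bsk(\psi_\bsk)$ is continuous on $\mathcal P$.
\end{cor}
\begin{proof}
We have $|u^2/(u^2-\epsilon^2)|\le1$ on $\I\RR$. By Lemma~\ref{lem:poles} and dominated convergence, each integral in \eqref{eq:I} is continuous on the closed set where $X$ is weakly admissible. By Proposition~\ref{prop:pos}, the weight $d_X$ is continuous on that set and vanishes wherever $X$ fails to be admissible. The sum is locally finite.
\end{proof}

\section{Analytic continuation in the multiplicities}\label{sect:cont}

In this section $\psi=\psi_\bsk$ is a test family, and $\varLambda$ is a real analytic function on $\K_1$ such that
\begin{equation}\label{eq:start}
\varLambda(\bsk)=\frac1{2^rr!}\int_{(\I\RR)^r}\psi_\bsk(z)\,\omega(z)\,[dz]\qquad\text{for }\theta<0,\ t<0<s .
\end{equation}
Our aim is to show that $\varLambda(\bsk)=I_\bsk(\psi_\bsk)$ on $\mathcal P$. We first cross $\theta=0$.

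\begin{prop}\label{prop:base}
If $\bsk\in\mathcal P$ and $2t+(r-1)\theta<0$, then $\varLambda(\bsk)=I_\bsk(\psi_\bsk)$.
\end{prop}
\begin{proof}
On this convex region only $X=\emptyset$ is admissible. The integrands in \eqref{eq:I} are regular, so both sides are real analytic. We may therefore assume that $s>1$, $t<-1$ and $\theta>0$ is small. For small complex $\theta$ the function
\[
\varPsi(z)=\psi(z)\prod_p\frac{\G(s\pm z_p)\G(-t\pm z_p)}{\G(1\pm2z_p)}\prod_{p<q}h(z_p\pm z_q)
\]
is $W$-invariant, holomorphic and rapidly decreasing on $|\re z_p|\le\frac14$. By \eqref{eq:fact} with $\xi=\emptyset$ and $N=0$,
\begin{equation}\label{eq:empty}
\psi\,M_{\emptyset,\bl}=(-\theta)^r\,\varPsi\,P(v'_1,w'_1,\dots,v'_n,w'_n)\prod_j\prod_{|p|<\ell_j}(2u_j+p\theta).
\end{equation}
For $\bl=(1,\dots,1)$ this is $\psi\omega$.

\emph{Step 1: expansion in cycles.} By Schur's identity \cite[Ch.~III, \S8]{Mac}, $P(x_1,\dots,x_{2n})$ is the Pfaffian of the matrix $\bigl(\frac{x_p-x_q}{x_p+x_q}\bigr)$. A perfect matching of the $2n$ ends, together with the pairs $\{v'_j,w'_j\}$, forms a union of cycles. Choose one of the two orientations of each cycle. After interchanging $v'_j$ and $w'_j$ for suitable $j$, the matching then joins $v'_j$ to $w'_{\sigma(j)}$ for a permutation $\sigma\in\mathfrak S_n$. Its sign in the Pfaffian is $\sgn\sigma$, times $-1$ for each interchange.

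An interchange is the substitution $u_j\mapsto-u_j$, and the cofactor of $P$ in \eqref{eq:empty} is odd in each $u_j$. So all $2^n$ choices of interchanges give the same integral. Writing $c(\sigma)$ for the number of cycles, we get
\begin{multline}\label{eq:cycles}
\frac1{2^n}\int\psi\,M_{\emptyset,\bl}\,[d\bu]\\
=(-\theta)^r\sum_{\sigma\in\mathfrak S_n}\frac{\sgn\sigma}{2^{c(\sigma)}}\int\varPsi\prod_j\Bigl(\frac{v'_j-w'_{\sigma(j)}}{v'_j+w'_{\sigma(j)}}\prod_{|p|<\ell_j}(2u_j+p\theta)\Bigr)[d\bu].
\end{multline}
The case $\bl=(1,\dots,1)$ is also valid for small $\theta<0$. There it reads
\begin{equation}\label{eq:Lsigma}
\varLambda=\frac{(-\theta)^r}{r!}\sum_{\sigma\in\mathfrak S_r}\frac{\sgn\sigma}{2^{c(\sigma)}}L_\sigma,\qquad
L_\sigma=\int_{(\I\RR)^r}\frac{\varPsi_\sigma(z)}{y_1\cdots y_r}[dz],
\end{equation}
with $y_p=\theta+z_p-z_{\sigma(p)}$ and $\varPsi_\sigma=\varPsi\prod_p2z_p(z_p+z_{\sigma(p)})$.

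\emph{Step 2: continuation of $L_\sigma$.} For $x\in\RR^r$ put
\[
B(x)=\int_{(\I\RR)^r}\varPsi_\sigma(z)\,e^{-\sum_px_py_p}[dz].
\]
The function $e^{\theta\sum x_p}B(x)$ is unchanged if a constant is added to all $x_p$ with $p$ in one cycle of $\sigma$. By shifting the contour we see that it is $O\bigl(\exp(-\frac14\sum_p|x_p-x_{\sigma(p)}|)\bigr)$, uniformly for small $\theta$.

For a cycle $\gamma$ of $\sigma$ put $x_\gamma=\max_{p\in\gamma}x_p$. If $\theta<0$, then $1/y_p=-\int_{-\infty}^0e^{-x_py_p}dx_p$. Integrating out the variables $x_\gamma$, we find
\[
L_\sigma=(-1)^r\int_{\text{all }x_\gamma<0}B(x)\,dx=\prod_\gamma\frac{(-1)^{|\gamma|-1}}{|\gamma|\,\theta}\int_{\text{all }x_\gamma=0}B ,
\]
where the last integral is taken with Lebesgue measure on each face. By the estimate above, it is holomorphic in $\theta$ near $0$. This gives the meromorphic continuation of $L_\sigma$, and \eqref{eq:Lsigma} continues to hold for it.

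For small $\theta>0$ we can put the variables $x_\gamma$ back, now on the positive half-line:
\begin{equation}\label{eq:Z}
L_\sigma=(-1)^{r-c(\sigma)}\int_{\text{all }x_\gamma>0}B(x)\,dx=\sum_Z(-1)^{|Z|}\int_{x_p>0\ (p\notin Z)}B(x)\,dx .
\end{equation}
Here $Z$ runs over the subsets of $\{1,\dots,r\}$ that contain no whole cycle. All these integrals converge absolutely. The second equality follows, cycle by cycle, from
\[
\sum_{Z\subsetneq\gamma}(-1)^{|Z|}\prod_{p\in\gamma\setminus Z}1_{x_p>0}
=\prod_{p\in\gamma}(1_{x_p>0}-1)-(-1)^{|\gamma|}=(-1)^{|\gamma|-1}1_{x_\gamma>0}.
\]

\emph{Step 3: formation of strings.} The arrows $p\to\sigma(p)$ with $p\in Z$ divide $\{1,\dots,r\}$ into $n=r-|Z|$ linearly ordered blocks. The other arrows define a permutation $\bar\sigma$ of the blocks. It satisfies $c(\bar\sigma)=c(\sigma)$ and $\sgn\bar\sigma=(-1)^{|Z|}\sgn\sigma$.

In the definition of $B$, move the contour so that $\re z$ restricts on each block to a string with center $0$. Then $\re y_p=0$ for $p\in Z$, and $\re y_p>0$ for $p\notin Z$. The $y_p$ $(p\in Z)$ and the means $u_j$ of the blocks are coordinates with Jacobian $\pm1$. In the term of \eqref{eq:Z} indexed by $Z$, integration over $x_p>0$ gives $1/y_p$ for $p\notin Z$. Integration over $x_p\in\RR$ sets $y_p=0$ for $p\in Z$, by Fourier inversion.

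Thus each block becomes a string $S(\ell_j,u_j)$. Its factors $2z_p$, together with its factors $z_p+z_{\sigma(p)}$ for $p\in Z$, multiply to $\prod_{|p|<\ell_j}(2u_j+p\theta)$. The arrow leaving it contributes $(v'_j-w'_{\bar\sigma(j)})/(v'_j+w'_{\bar\sigma(j)})$. So we obtain the integral in \eqref{eq:cycles} that belongs to $\bl$ and $\bar\sigma$.

The blocks can be numbered in $n!$ ways, and after numbering each pair $(\bl,\bar\sigma)$ occurs $r!$ times. Hence \eqref{eq:Lsigma} becomes $\sum_n\frac1{2^nn!}\sum_\bl\int\psi M_{\emptyset,\bl}[d\bu]$, which is $I_\bsk(\psi_\bsk)$.
\end{proof}

Next we increase $t$. The residues that appear are conveniently recorded in the exterior algebra on generators $e_a,f_b$ $(a,b\in\NN)$. To a Young diagram $Y$ we attach the monomial
\[
[Y]=e_{a_\kappa}f_{b_\kappa}\cdots e_{a_1}f_{b_1},\qquad[\emptyset]=1 .
\]
These monomials form a basis of the subalgebra $\mathcal E$ spanned by the monomials with equally many $e$'s and $f$'s. We grade $\mathcal E$ by the number of boxes and allow infinite formal sums.

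Fix $\tau_0\in\ZZ$. If $\tau_0\ge2$, let $\partial$ be the even derivation that sends $f_0$ to $f_{\tau_0-1}$ and the other generators to $0$. If $\tau_0<2$, put $\partial=0$. Define an operator on $\mathcal E$ by
\[
D=\sum_{b-a=\tau_0}e_af_b-\partial ,
\]
where the first sum acts by multiplication. Let $\varOmega^-$ and $\varOmega^+$ be the sums of $[Y]$ over all $Y$, including $\emptyset$, that satisfy \eqref{eq:adm} for $\tau\in(\tau_0-1,\tau_0)$ and for $\tau\in(\tau_0,\tau_0+1)$ respectively.

\begin{lem}\label{lem:words}
$\varOmega^+=e^D\varOmega^-$.
\end{lem}
\begin{proof}
Give $e_a$ the value $a+\frac12+\frac\tau2$ and $f_b$ the value $b+\frac12-\frac\tau2$. Call $f_b$ forbidden if $0<b<\tau-1$. By \eqref{eq:interlace}, each of $\varOmega^-$ and $\varOmega^+$ is the sum of all words of the shape $(ef)(ef)\cdots(ef)$ with decreasing values and no forbidden letter.

Two changes take place as $\tau$ passes $\tau_0$. If $\tau_0\ge2$, the letter $f_{\tau_0-1}$ becomes forbidden. Also, for each pair with $b-a=\tau_0$, the neighboring letters $f_b>e_a$ change places. The summands of $D$ commute and have square zero, so
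\[
e^D=\prod_{b-a=\tau_0}(1+e_af_b)\cdot(1-\partial).
\]
We show that each factor carries out one of the changes.

Let $\tau_0\ge2$. The letters $f_0$ and $f_{\tau_0-1}$ lie below every $e_a$, so they can occur only in the last position. Hence $\varOmega^-=\varOmega_0+\varOmega_1(f_0+f_{\tau_0-1})$, where $\varOmega_0$ and $\varOmega_1$ contain neither letter. Then $(1-\partial)\varOmega^-=\varOmega_0+\varOmega_1f_0$, as required.

Now let neighbors $f>e$ change places. Words containing at most one of them are unaffected. Multiplication by $ef$ kills every word containing $e$ or $f$. Consider a word containing neither, and insert $ef$ at the position dictated by the values. If this position lies outside all bracketed pairs, we get a word $\cdots(ef)\cdots$ of the new order. If it lies inside a pair $(e'f')$, we get
\[
\cdots e'eff'\cdots=-\cdots(e'f)(ef')\cdots,
\]
which is minus a word of the old order. Each new word and each old word containing both letters arises exactly once. So $1+ef$ turns the old sum into the new one.
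\end{proof}

\begin{prop}\label{prop:wall}
Fix an irrational $\theta\in(0,\frac1r)$ and $s>\frac12(r-1)\theta$. Then $I_\bsk(\psi_\bsk)$ is a real analytic function of $t<s-(r-1)\theta$.
\end{prop}
\begin{proof}
Fix $t_0$ and put $\epsilon=t-t_0$. By Corollary~\ref{cor:cont}, it is enough to find one meromorphic function near $t_0$ that agrees with $I_\bsk(\psi_\bsk)$ on both sides of $t_0$.

If $t_0\notin\NN+\frac12\theta\ZZ$, then the set of admissible data is constant near $t_0$, and all terms are analytic by Lemma~\ref{lem:poles}. So let $t_0\in N+\frac12\theta\ZZ$ with $N\in\NN$. This $N$ is unique because $\theta$ is irrational. For the same reasons, the terms of \eqref{eq:I} are analytic near $t_0$ unless $X$ has level $N$ or is a chain with all levels less than $N$.

We group the remaining terms by the chain $\xi$ formed by the coordinates of level less than $N$. This chain is admissible throughout a neighborhood of $t_0$, by Lemma~\ref{lem:bounds}(1) and the uniqueness of $N$. Fix $\xi$. The value $\tau_0$ of $\tau$ at $t_0$ is an integer, and $m=\frac12\tau_0\theta+\epsilon$.

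Let $A([Y];\bl,\bu)$ be the right hand side of \eqref{eq:fact} multiplied by $\psi(\xi,Y,S_1,\dots,S_n)$ if $|Y|+|\bl|=r-i$, and zero otherwise. Extend $A$ linearly in the first argument. Since $P$ is alternating, the same formula holds for a monomial whose letters are in any order, provided that we list the ends in that order. Put
\[
\mathcal I(\varOmega)=\sum_n\frac1{2^nn!}\sum_\bl\int_{(\I\RR)^n}A(\varOmega;\bl,\bu)[d\bu].
\]
By Lemma~\ref{lem:fact}, the group of $\xi$ contributes $\mathcal I(\varOmega^-)$ for small $\epsilon<0$, and $\mathcal I(\varOmega^+)$ for small $\epsilon>0$. By Lemma~\ref{lem:words}, it suffices to show that $\mathcal I(\varOmega^-)$ continues meromorphically to $\mathcal I(e^D\varOmega^-)$.

\emph{The poles.} Call $Y$ good if, at $t_0$, all its ends are non-negative, except possibly $w_1$ when $b_1=0$. By Lemma~\ref{lem:bounds}(4), the diagrams in $\varOmega^-$ are good. The letters that $D$ introduces have positive ends at $t_0$, so $D$ preserves the span of the good diagrams.

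Let $Y$ be good, let $t=t_0$ and let $\bu\in(\I\RR)^n$. Consider the Gamma functions in the numerator of $H$ that depend on $\bu$. Those of the form $\G(s\pm z)$ are regular. The others have arguments with real part in $\{1,2,\dots\}+\frac12\theta\ZZ$. Such a number is never a non-positive integer, so they are regular too.

Hence only the rational factors in \eqref{eq:fact} have poles near $(\I\RR)^n$. For a string of length $\ell$, center $u$ and ends $v',w'$, there are two possibilities, which exclude each other. Each gives simple poles at $u=\epsilon$ and $u=-\epsilon$.

(a) $\ell=a+b+1$ with $a,b\in\NN$ and $b-a=\tau_0$. At $u=\epsilon$ the string is the hook $(m+c\theta)_{-b\le c\le a}$, and
\[
\Res_{u=\epsilon}q_\ell(u)=\frac{(-1)^b}{a!\,b!\,\theta^{a+b}}\cdot\frac{\prod_{c=-2b}^{2a}(2m+c\theta)}{\prod_{c=-b}^{a}(2m+c\theta)}=\binom{2a+\tau}{a}\binom{2b-\tau}{b}.
\]
So taking the residue replaces $[Y]$ by $e_af_b[Y]$.

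(b) $\ell=\tau_0-1$ and $b_1=0$. At $u=\epsilon$ the string is $(m-\ell\theta,\dots,m-\theta)$. Its ends are $v'=-w_1$ and $w'=-m+(\ell+\frac12)\theta$, the latter being the end attached to $f_\ell$. We have
\[
\Res_{u=\epsilon}P(\dots,w_1,v',w',\dots)=2w_1\,P(\dots,w',\dots),
\]
and
\[
q_\ell(\epsilon)=\frac{\prod_{c=2}^{2\ell}(2m-c\theta)}{(-\theta)^\ell\,\ell!\,\prod_{c=1}^{\ell}(2m-c\theta)}=-\frac1{2w_1}\binom{2\ell-\tau}{\ell}.
\]
So taking the residue replaces $[Y]$ by $-\partial[Y]$.

In both cases the list of coordinates at which $H$ and $\psi$ are evaluated is that of the new diagram. If a letter is repeated, then $P$ vanishes, in agreement with the exterior algebra. Therefore, on the span of the good diagrams and for small $\epsilon\ne0$,
\begin{equation}\label{eq:res}
\sum_\ell\Res_{u=\epsilon}A\bigl(\varOmega;(\ell,\bl),(u,\bu)\bigr)=A(D\varOmega;\bl,\bu).
\end{equation}

\emph{The continuation.} We have shown that, apart from a meromorphic factor depending only on $t$, each integrand has the form $G(\epsilon,\bu)/\prod_j(u_j^2-\epsilon^2)$. Here $G$ is even in each $u_j$, and is holomorphic and rapidly decreasing on $|\re u_j|\le\eta$ for some $\eta>0$. In one variable, the operation
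\[
\frac12\int_{\re u=\eta}[du]+\frac12\Res_{u=\epsilon}
\]
applied to such a function gives a meromorphic function of $\epsilon$ near $0$. By evenness, this operation equals $\frac12\int_{\I\RR}[du]$ for $\epsilon<0$. It equals $\frac12\int_{\I\RR}[du]+\Res_{u=\epsilon}$ for $\epsilon>0$.

Apply it in each of the $n$ variables. There are $\binom np$ ways of taking $p$ residues, and $A$ is symmetric in the strings. By \eqref{eq:res}, the continuation of $\mathcal I(\varOmega^-)$ to $\epsilon>0$ is $\sum_p\frac1{p!}\mathcal I(D^p\varOmega^-)=\mathcal I(e^D\varOmega^-)$.
\end{proof}

\begin{cor}\label{cor:key}
$\varLambda(\bsk)=I_\bsk(\psi_\bsk)$ for all $\bsk\in\mathcal P$.
\end{cor}
\begin{proof}
For irrational $\theta$, combine Propositions~\ref{prop:base} and~\ref{prop:wall} with the identity theorem in $t$. The general case follows from Corollary~\ref{cor:cont}.
\end{proof}

\section{Inversion and Plancherel formula}\label{sect:inv}

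From now on $\bsk\in\K_1$ and $\bsk_m<0$. Thus
\[
\theta=-\bsk_m,\quad -2t=\min\{\bsk_s+1,\bsk_s+2\bsk_\ell\},\quad 2s=\max\{\bsk_s+1,\bsk_s+2\bsk_\ell\}.
\]
We define a measure $\nu_\bsk$ on $\acs/W$ by
\begin{multline}\label{eq:nu}
\int\phi\,d\nu_\bsk=C_\bsk\sum_{X\text{ admissible}}d_X\sum_{n\ge0}\frac1{2^nn!}\sum_{\ell_1+\dots+\ell_n=r-|X|}\\
\int_{(\I\RR)^n}\phi(2X,2S_1,\dots,2S_n)\,M_{X,\bl}(\bu)\,[d\bu].
\end{multline}
Here $S_j=S(\ell_j,u_j)$, and $C_\bsk$, $d_X$ and $M_{X,\bl}$ are given by \eqref{eq:omega}, \eqref{eq:dX} and \eqref{eq:M}.

By Proposition~\ref{prop:pos} and Lemma~\ref{lem:poles}, $\nu_\bsk$ is a finite sum of positive measures with smooth densities of polynomial growth. Let $\varSigma$ be its support. On $\varSigma$ the real part of $\lambda$ is bounded and $\bar\lambda\in W\lambda$. In particular $F(\lambda,\bsk;x)$ is real there.

\begin{thm}[Inversion formula]\label{thm:main}
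Let $\bsk\in\K_1$ with $\bsk_m<0$. For $\phi\in\PW^W$,
\begin{equation}\label{eq:main}
\J_\bsk\phi(x)=\int\phi(\lambda)F(\lambda,\bsk;x)\,d\nu_\bsk(\lambda)\qquad(x\in\fa_+).
\end{equation}
Consequently, for $f\in C_0^\infty(\fa)^W$,
\begin{equation}\label{eq:inv}
f(x)=\int\F_\bsk f(\lambda)\,F(\lambda,\bsk;x)\,d\nu_\bsk(\lambda)\qquad(x\in\fa).
\end{equation}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:HOS}(4), the right hand side of \eqref{eq:main} defines an element of $C^\infty(\fa)^W$. Let $\chi\in C_0^\infty(\fa)^W$ be supported away from the walls. Letting $\bsk$ vary, put
\[
\psi_\bsk(z)=\phi(2z)\,\F_\bsk\chi(2z),\qquad
\varLambda(\bsk)=C_\bsk^{-1}\int_{\fa_+}\J_\bsk\phi(x)\,\chi(x)\,\delta_\bsk(x)\,dx .
\]
By Proposition~\ref{prop:HOS}(1) and (2), $\psi_\bsk$ is a test family and $\varLambda$ is real analytic on $\K_1$. Proposition~\ref{prop:HOS}(3) and \eqref{eq:omega} give \eqref{eq:start}. Hence Corollary~\ref{cor:key} yields
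\[
\int_{\fa_+}\J_\bsk\phi\cdot\chi\,\delta_\bsk\,dx=\int\phi\cdot\F_\bsk\chi\,d\nu_\bsk .
\]
Since $\chi$ is arbitrary, \eqref{eq:main} follows by Fubini's theorem. Proposition~\ref{prop:HOS}(2) now gives \eqref{eq:inv} on $\fa_+$. Both sides are continuous and $W$-invariant, so it holds on $\fa$.
\end{proof}

\begin{thm}[Paley-Wiener theorem]\label{thm:pw}
For every $\bsk\in\K_1$, the transform $\F_\bsk$ is a bijection from $C_0^\infty(\fa)^W$ to $\PW^W$.
\end{thm}
\begin{proof}
The case $\bsk_m\ge0$ is \cite[Theorem~5.5]{HOS}. For $\bsk_m<0$ we use the shift argument from the same source. Injectivity follows from \eqref{eq:inv}.

Let $\phi\in\PW^W$. By \eqref{eq:main} and Proposition~\ref{prop:HOS}(2), $\J_\bsk\phi$ extends to some $f\in C_0^\infty(\fa)^W$, and $\J_\bsk(\F_\bsk f-\phi)=0$. By Proposition~\ref{prop:HOS}(5), also $\J_{\bsk'}(\F_\bsk f-\phi)=0$. But $\J_{\bsk'}$ is injective on $\PW^W$, since it is a left inverse of the surjection $\F_{\bsk'}$. Hence $\F_\bsk f=\phi$.
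\end{proof}

\begin{lem}\label{lem:dense}
Let $\varphi$ be a measurable function on $\varSigma$. Suppose that for every $\phi\in\PW^W$ the product $\phi\varphi$ is $\nu_\bsk$-integrable with integral zero. Then $\varphi=0$ almost everywhere.
\end{lem}
\begin{proof}
The restrictions to $\varSigma$ of the elements of $\PW^W$ form an algebra of functions that vanish at infinity and have no common zero. This algebra separates points, because it is a module over the $W$-invariant polynomials. It is closed under conjugation, because $\overline{\phi(\lambda)}=\overline{\phi(\bar\lambda)}$ on $\varSigma$. By the Stone-Weierstrass theorem it is uniformly dense in the continuous functions vanishing at infinity.

For $\phi_0\in\PW^W$, the finite measure $\phi_0\varphi\,d\nu_\bsk$ annihilates this algebra, and is therefore zero. Countably many of the sets $\{\phi_0\ne0\}$ cover $\varSigma$.
\end{proof}

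\begin{thm}[Plancherel theorem]\label{thm:pl}
Let $\bsk\in\K_1$ with $\bsk_m<0$. For $f\in C_0^\infty(\fa)^W$,
\[
\int_{\fa_+}|f(x)|^2\delta_\bsk(x)\,dx=\int|\F_\bsk f(\lambda)|^2\,d\nu_\bsk(\lambda),
\]
and $\F_\bsk$ extends to a unitary operator from $L^2(\fa_+,\delta_\bsk dx)$ onto $L^2(\varSigma,\nu_\bsk)$.
\end{thm}
\begin{proof}
Multiply \eqref{eq:inv} by $\overline{f(x)}\delta_\bsk(x)$ and integrate over $\fa_+$. Since $F$ is real on $\varSigma$, this gives the identity. The image of the resulting isometry is closed, and it contains $\PW^W$ by Theorem~\ref{thm:pw}. Its orthogonal complement is zero by Lemma~\ref{lem:dense}.
\end{proof}

\begin{cor}\label{cor:L2}
Let $\bsk\in\K_1$ with $\bsk_m<0$. The function $F(\lambda,\bsk;\cdot)$ is square integrable if and only if $\lambda$ is $W$-conjugate to $2X$ for an admissible datum $X$ with $|X|=r$. For two such data,
\[
\int_{\fa_+}F(2X,\bsk;x)F(2X',\bsk;x)\,\delta_\bsk(x)\,dx=
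\begin{cases}(C_\bsk d_X)^{-1}&\text{if }X=X',\\ 0&\text{if }X\ne X'.\end{cases}
\]
Square integrable hypergeometric functions exist if and only if
\[
\min\{\bsk_s+1,\ \bsk_s+2\bsk_\ell\}+(r-1)\bsk_m<0 .
\]
\end{cor}
\begin{proof}
The atoms of $\nu_\bsk$ come from the terms of \eqref{eq:nu} with $n=0$. By Lemma~\ref{lem:inj}, distinct data give distinct atoms, so the mass at $2X$ is $C_\bsk d_X$. Pairing with $C_0^\infty(\fa)^W$ shows that $\F_\bsk^{-1}$ sends the indicator function of this atom to $C_\bsk d_XF(2X,\bsk;\cdot)$. This proves the square integrability and the orthogonality relations.

Conversely, let $F(\lambda_0,\bsk;\cdot)$ be square integrable. By Theorems~\ref{thm:pw} and~\ref{thm:pl}, there is a non-zero $\varphi\in L^2(\varSigma,\nu_\bsk)$ with $\phi(\lambda_0)=\int\phi\varphi\,d\nu_\bsk$ for all $\phi\in\PW^W$. Replace $\phi$ by $(p-p(\lambda_0))\phi$, where $p$ is a $W$-invariant polynomial. Lemma~\ref{lem:dense} gives $(p-p(\lambda_0))\varphi=0$ almost everywhere. So $\varphi$ is concentrated on $W\lambda_0$, which must be an atom.

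The last condition is $2t+(r-1)\theta>0$. Its necessity was noted after Lemma~\ref{lem:bounds}. If it holds, then the row of length $r$ and level $0$ is admissible.
\end{proof}

\begin{rem}
The families in \eqref{eq:nu} overlap only through the signs of the centers and the order of the strings, up to a null set. Indeed, for almost all $\bu$ the numbers $|u_j|$ are non-zero and distinct. The strings can then be read off from the imaginary parts of $\lambda$, and $X$ from the real coordinates by Lemma~\ref{lem:inj}.
\end{rem}

\begin{rem}
If $X=(\xi_1,\dots,\xi_i)$ is a chain, then \eqref{eq:T1} turns \eqref{eq:dX} into
\[
d_X=\prod_{j}\frac{2\xi_j\,\G(s\pm\xi_j)}{\G(1+t\pm\xi_j)}\prod_{q<p}\frac{(\xi_q^2-\xi_p^2)\,\G(\xi_q\pm\xi_p-\theta)}{\G(\xi_q\pm\xi_p+1+\theta)} .
\]
For $i=r$, the mass $C_\bsk d_X$ is therefore the continuation to $\bsk_m<0$ of the one found in \cite[\S5]{HOS}, with $\lambda=-2X$. If $\bsk_\ell\le\frac12$ and $X$ is the row of length $r$ and level $0$, then $F(2X,\bsk;\cdot)=1$, and Corollary~\ref{cor:L2} reduces to Selberg's integral.
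\end{rem}

\begin{rem}
Let $r=2$. In the variable $z=\lambda/2$, the continuous spectrum consists of the points $(u_1,u_2)$, $(u-\frac12\theta,u+\frac12\theta)$ and $(t-N,u)$, where the centers are imaginary and $0\le N<t$. The discrete spectrum consists of
\begin{align*}
&(t-n,\ t-N+\theta) &&\text{with } 0\le n<N<t+\theta,\\
&(t-N,\ t-N+\theta) &&\text{with } 0\le N<t+\tfrac12\theta,\\
&(t-N,\ t-N-\theta) &&\text{with } N\ge0,\quad \tfrac12\theta<t-N<\theta ,
\end{align*}
where $n$ and $N$ are integers. The string of length two and the last point, which is a column, have no counterpart for $\bsk_m\ge0$.
\end{rem}

\end{document}
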